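# ON INTEGRABILITY AND GEOMETRY OF THE RÖSSLER SYSTEM AT ALL VALUES OF THE PARAMETERS

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Rössler system
$$\frac{dx}{dt}=-(y+z),\qquad \frac{dy}{dt}=x+\alpha y,\qquad \frac{dz}{dt}=\beta+xz-\nu z \tag{1}$$
was associated by Dryuma with an eight-dimensional Riemann extension, on which he gave particular solutions of the Laplace and eikonal equations for special parameters. We replace these examples by classification theorems.

For every complex $(\alpha,\beta,\nu)\ne0$ we prove that (1) has no meromorphic or Liouvillian first integral and is not meromorphically integrable in the sense of Bogoyavlenskij. All Killing tensors of the extension are then polynomials in the metric and in 7, 8 or 9 explicit Killing vectors. Its geodesic flow is integrable by Killing tensors if and only if
$$\alpha=\beta=\nu=0 .$$
For functions of the fibre coordinates, we count the harmonic polynomials of each degree and, outside the integrable case, list all algebraic solutions of the eikonal equation.

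## 1. From the Rössler system to a constant affine connection

Let $R$ be the vector field of (1) and $\delta=x+\alpha-\nu$ its divergence. We start from the homogeneous form used in (V. Dryuma, *On geometry of the Rössler system of equations*, arXiv, 2008), cited below as [D]. With $v=(\xi,\eta,\theta,\rho)$ and $\kappa=\frac15(1,0,0,\alpha-\nu)$, it is $dv/ds=F(v)$, where
$$F=\bigl(-(\eta+\theta)\rho,\ (\xi+\alpha\eta)\rho,\ \beta\rho^2+(\xi-\nu\rho)\theta,\ 0\bigr)-(\kappa\cdot v)\,v .$$
This field has zero divergence. In the coordinates $(x,y,z)=(\xi,\eta,\theta)/\rho$ and $\rho$, it equals
$$F=\rho\left(R-\tfrac15\delta\rho\,\partial_\rho\right). \tag{2}$$
Setting $v=dX/ds$, $X=(X_1,\dots,X_4)$, gives the geodesic equations of the constant connection defined by $\Pi^i_{jk}v^jv^k=-F^i(v)$.

One correction to [D] is needed. The term $\frac45\xi\theta$ of $F^3$ gives $\Pi^3_{13}=-\frac25$. In [D] this value is assigned to $\Pi^3_{12}$, and the misprint passes into the metric and the Laplace and eikonal equations. We use the connection that corresponds to (1).

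## 2. From the affine connection to the Riemann extension

The Riemann extension (E. Patterson and A. Walker, 1952) has coordinates $X$ and $\Psi=(P,Q,U,V)$ and the metric
$$g=2\,dX\cdot d\Psi+2\,\Psi\cdot F(dX). \tag{3}$$
The momentum conjugate to $\Psi$ is $v$. Let $p$ be conjugate to $X$. The geodesic Hamiltonian is $H=p\cdot v-\Psi\cdot F(v)$, and the geodesic equations are
$$\dot X=v,\qquad \dot v=F(v),\qquad \dot p=0,\qquad \dot\Psi=p-F'(v)^{T}\Psi . \tag{4}$$
Killing tensors are the first integrals of (4) that are polynomial in $(p,v)$. By (2), the derivation $D=\rho^{-1}d/ds$ acts on functions of $x,y,z$ as $R$.

The Darboux polynomials, rational integrals and exponential factors of (1) are known (J. Llibre and X. Zhang, Int. J. Bifurcation and Chaos, 2002; X. Zhang, ibid., 2004). Formal and analytic integrals were studied next (J. Llibre and C. Valls, ibid., 2007). Later work treats real-analytic non-integrability near degenerate equilibria (K. Yagasaki, arXiv:2205.13262) and $C^1$ non-integrability in connection with the zero-Hopf bifurcation (J. Llibre and W. Szumiński, arXiv:2609.17336). Those two papers concern real functions and are complementary to ours. We work over $\mathbb C$, use no equilibrium or particular solution, and cover all parameters.

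Killing vectors of general Riemann extensions are described in terms of the connection by M. Hammerl, K. Sagerschnig, J. Šilhan, A. Taghavi-Chabert and V. Žádník (arXiv:1604.08471). For (3) we determine the Killing tensors of every rank.

Two ideas in the next section are borrowed. Perturbation along complex loops goes back to Poincaré and Ziglin. Obtaining flows as limits of holonomy maps is due to Shcherbakov, Nakai, and Loray and Rebelo.

## 3. From large orbits to non-integrability

For $\alpha=\beta=\nu=0$, system (1) has the known integrals $x^2+y^2+2z$ and $ze^{-y}$.

**Theorem 1.** *Let $(\alpha,\beta,\nu)\in\mathbb C^3\setminus\{0\}$.*

*(a) There is no nonzero 1-form $\psi$, with coefficients algebraic over $\mathbb C(x,y,z)$, such that $\psi(R)=0$ and $L_R\psi$ is proportional to $\psi$.*

*(b) $R$ has no nonconstant Liouvillian first integral.*

*(c) $R$ has no nonconstant first integral meromorphic on $\mathbb C^3$. Nor are there meromorphic fields $Y_1,Y_2$ commuting with $R$ such that $R\wedge Y_1\wedge Y_2\not\equiv0$.*

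Integrability in the sense of Bogoyavlenskij requires either a first integral or such a pair of fields. So (c) excludes it in the meromorphic class.

### Two return maps

Replace $x,y,z,t$ by $\nu+x/\varepsilon,\ y/\varepsilon,\ z/\varepsilon^2,\ \varepsilon t$. The system becomes
$$x'=-z-\varepsilon y,\qquad y'=\varepsilon(x+\alpha y+\varepsilon\nu),\qquad z'=xz+\varepsilon^3\beta .$$
The functions $h=\frac12(x^2+y^2)+z$ and $j=y-\varepsilon\log z$ satisfy
$$h'=\varepsilon\alpha y^2+\varepsilon^2\nu y+\varepsilon^3\beta,\qquad j'=\varepsilon\alpha y+\varepsilon^2\nu-\varepsilon^4\beta/z . \tag{5}$$
Use $(h,j)$ as coordinates on the section $x=0$, in a small ball $B$ centred at $(\frac12,2)$. Put $k=\sqrt{2h-j^2}$ and $f=1/k$.

At $\varepsilon=0$ the orbits are $y=j$, $z=\frac12(k^2-x^2)$, with $dt=-dx/z$. Fix loops $\gamma_\pm$ in the $x$-plane, based at $0$ and going once around $\pm k$. Along each of them $\log z$ gains $2\pi i$, and
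$$\oint_{\gamma_\pm}dt=\pm2\pi i f,\qquad -\oint_{\gamma_\pm}\frac{dt}{z}=\partial_h\oint_{\gamma_\pm}dt=\pm2\pi i f_h .$$

Lifting $\gamma_+\gamma_-$ and $\gamma_+\gamma_-^{-1}$ to orbits gives return maps $M$ and $N$. They are holomorphic in $(h,j,\varepsilon)$ for $(h,j)\in B$ and small $\varepsilon$. Integration of (5) gives
$$M=(h,\ j+4\pi i\varepsilon)+O(\varepsilon^2).$$
Let $C$ be $4\pi i$ times the first nonzero number among $\alpha,\nu,\beta$. There are three cases.

**I.** If $\alpha\neq0$, then $N=\mathrm{id}+C\varepsilon A+O(\varepsilon^2)$, where $A=jf\,(j\partial_h+\partial_j)$.

**II.** If $\alpha=0\ne\nu$, then $N=\mathrm{id}+C\varepsilon^2A+O(\varepsilon^3)$, where $A=f\,(j\partial_h+\partial_j)$.

**III.** If $\alpha=\nu=0$, then
$$\begin{aligned}M&=\bigl(h+O(\varepsilon^4),\ j+4\pi i\varepsilon+O(\varepsilon^5)\bigr),\\ N&=\bigl(h+C\varepsilon^3f+O(\varepsilon^4),\ j+C\varepsilon^4f_h+O(\varepsilon^5)\bigr).\end{aligned} \tag{6}$$

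### Proof of (a)

Multiply the conjugates of $\psi$ and rescale the product to have coprime polynomial coefficients. This gives a symmetric form $\Omega$ which annihilates $R$ and satisfies $L_R\Omega=\lambda\Omega$ with $\lambda$ polynomial. Its restriction to the section is nonzero and is preserved, up to a factor, by $M$ and $N$.

The roots $n=dj/dh$ of this restriction are Puiseux series in $\varepsilon$, or $\infty$. The maps $M,N$ permute them. After passing to powers, which only multiplies the constants $4\pi i$ and $C$ by a positive integer, we may assume that both maps fix a root $n$.

*Cases I and II.* The value of $n$ at $\varepsilon=0$ is a line field invariant under $\partial_j$ and $A=j^ef(j\partial_h+\partial_j)$, where $e=1$ or $0$. It is not $dh=0$, because $Ah$ depends on $j$. So it has the form $dj=n_0(h)\,dh$.

The form $dj-n_0dh$ is closed. Invariance under $A$ therefore says that $Y=\partial_h+n_0\partial_j$ annihilates $j^e(1-n_0j)/k$. Since $Y(k^2)=2(1-n_0j)$, this reads
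$$(2h-j^2)\;Y\bigl(j^e(1-n_0j)\bigr)=j^e(1-n_0j)^2 .$$
Both sides are polynomials in $j$. The left side vanishes at two distinct nonzero points and the right side at no more than one. This is a contradiction.

*Case III.* The roots $n=\infty$ and $n=0$ are excluded by $f_j\not\equiv0$ and $f_{hh}\not\equiv0$. Write $n=\varepsilon^r(\mu+o(1))$ with $\mu\not\equiv0$. Invariance under $N=(N^h,N^j)$ means
$$(n\circ N)(N^h_h+nN^h_j)=N^j_h+nN^j_j .$$
By (6) this becomes
$$\varepsilon^r\bigl(\mu_hf+\mu f_h+o(1)\bigr)+\varepsilon^{2r}\bigl(\mu^2f_j+o(1)\bigr)=\varepsilon\bigl(f_{hh}+o(1)\bigr). \tag{7}$$
Hence $0\le r\le1$. The same invariance equation for $M$, at order $\varepsilon^{1+r}$, gives $\mu_j=0$.

The lowest order of (7) is now a linear relation among $f,f_h,f_j,f_{hh}$ with coefficients independent of $j$. The coefficient of $f_h$ is $\mu\neq0$. But these functions, multiplied by $k^5$, are $k^4,-k^2,jk^2,3$, and have distinct degrees in $j$. This is again a contradiction. ∎

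### Proof of (b)

Call a differential field $(E,D)$ a *tower* if it is obtained from $(\mathbb C(x,y,z),R)$ by finitely many steps of two kinds: an algebraic extension, or the adjunction of $\tau$ with $D\tau$ or $D\tau/\tau$ in the preceding field. New constants are allowed. We claim that
$$D\psi+R'^{\,T}\psi=\lambda\psi,\qquad \psi\cdot R=0,\qquad \psi\ne0 \tag{8}$$
has no solution $(\psi,\lambda)$ in a tower. Here $R'$ is the Jacobian matrix.

Suppose a solution is algebraic over $E(\tau)$, where $\tau$ is a transcendental generator. Expand it in Puiseux series in $1/\tau$ over $\overline E$. Normalize $\psi$ so that one component is $1$ and none contains positive powers of $\tau$. Since $D$ does not raise the degree in $\tau$, there are no positive powers in $\lambda$ either, and the constant terms solve (8) over $\overline E$. Descending the tower contradicts (a), which proves the claim.

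The differential of a nonconstant Liouvillian first integral would solve (8) in a tower, with $\lambda=0$. ∎

### Proof of (c)

Let $\varepsilon\to0$ through positive values.

*Step 1: limit flows.* We define a domain $B'$ and holomorphic fields $A_u$ on it, for small real $u$.

In cases I and II, let $B'$ be a smaller ball concentric with $B$, and put $A_u(h,j)=CA(h,j+iu)$.

In case III, put $j=2+\varepsilon q$, let $B'$ be a small ball centred at $(h,q)=(\frac12,0)$, and put
$$A_u=C\bigl(f(h,2+iu)\,\partial_h+f_h(h,2+iu)\,\partial_q\bigr).$$

Let $\sigma=1,2,3$ be the number of the case. Choose integers $n,m$ with $4\pi\varepsilon n\to u$ and $m\varepsilon^\sigma\to\tau$, where $\tau$ is small and real. By convergence of Euler's scheme, $M^{-n}N^mM^n$ tends locally uniformly to the time-$\tau$ flow of $A_u$. In case III we use here that, by (6), $M^n$ differs from a translation by $O(\varepsilon^3)$ in the coordinates $(h,q)$.

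*Step 2: at each point of $B'$, the real span of the 1-jets of the $A_u$ equals their complex span.* A complex linear functional of the jet has the form $\varphi(u)=(\text{polynomial in }u)/k(h,j+iu)^5$, with $j=2$ in case III.

If $\varphi\not\equiv0$, the rational function $\varphi^2$ has odd order exactly at $u=i(j\pm\sqrt{2h})$. Both points lie in the upper half-plane. So $\varphi^2$ is not real on a real interval, and $\operatorname{Re}\varphi\not\equiv0$. The two spans therefore have the same real annihilator, and coincide.

We now compute the span. The vector $k^3(A^h,A^j;A^h_h,A^h_j,A^j_h,A^j_j)$ equals
$$\text{I: }(j^2k^2,\,jk^2;\,-j^2,\,jk^2+2hj,\,-j,\,2h),\qquad \text{II: }(jk^2,\,k^2;\,-j,\,2h,\,-1,\,j).$$
Expand it in the independent polynomials $j^2k^2,jk^2,j^2,j,1$ in case I, and $jk^2,k^2,j,1$ in case II. In both cases the span contains jets with any prescribed value. It also contains the jet with value zero and linear part $\operatorname{diag}(-1,1)$.

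In case III the functions $f,f_h,f_{hh}$ of $u$ are linearly independent. The span consists of the jets of all fields $\phi(h)\partial_h+\phi'(h)\partial_q$.

In particular, the real flows of the $A_u$ act transitively on $B'$. Fix a ball $B_0\Subset B'$. Step 1 gives the following property.

(T) Every compact subset of $B'$ is covered by finitely many balls, on each of which suitable words in $M^{\pm1},N^{\pm1}$ converge to a biholomorphism onto a relatively compact subset of $B_0$.

*Step 3: for small $\varepsilon$, no analytic curve in $B$ invariant under $M$ and $N$ meets $B_0$.* Suppose such curves exist for a sequence $\varepsilon\to0$. Normalize their integration currents on $B'$ to have mass $1$ on $\overline{B_0}$. By (T) the masses are bounded on compact sets. A subsequence therefore converges to a nonzero closed positive $(1,1)$-current $T$.

This current is invariant under the real flows of all $A_u$. Since these fields span the real tangent space, invariance expresses all first derivatives of the coefficients of $T$ as smooth linear combinations of those coefficients. So $T$ is a smooth semipositive Hermitian form.

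In cases I and II, the jet $\operatorname{diag}(-1,1)$ forces both diagonal entries of $T$ to vanish at each point. Hence $T=0$.

In case III, at a point with $h=h_0$, the jets with $\phi=c(h-h_0)^2$, $c\in\mathbb C$, force $\partial_q$ into the kernel of $T$. Thus $T=w\,i\,dh\wedge d\bar h$, and $w$ is independent of $q,\bar q$ because $T$ is closed. The jet with $\phi=h-h_0$ then gives $2w=0$.

In each case this contradicts $T\neq0$.

*Step 4: conclusion.* A nonconstant meromorphic first integral restricts to a nonconstant invariant meromorphic function on $B$. Its level curves contradict Step 3.

The fields $Y_1,Y_2$, taken modulo $R$, would give a two-dimensional space of invariant meromorphic vector fields on $B$. Their polar curves are invariant. By Step 3 and (T), these curves avoid any given compact subset of $B'$ when $\varepsilon$ is small.

Choose a basis orthonormal in $L^2(B_0)$. By (T) and Montel's theorem, a subsequence converges to two linearly independent holomorphic fields on $B'$ commuting with all $A_u$. In cases I and II, the jet $\operatorname{diag}(-1,1)$ forces any such field to vanish. In case III, the jet with $\phi=(h-h_0)^2$ forces it to be $b\,\partial_q$, and then $A_ub=0$ makes $b$ constant. So two independent fields cannot exist. ∎

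## 4. Eight-dimensional space: first integrals and Killing tensors

We return to the original variables and put $h=\frac12\bigl((x-\nu)^2+y^2\bigr)+z$, so that
$$Rh=\alpha y^2+\nu y+\beta . \tag{9}$$
Direct differentiation gives the following integrals of (4):
$$K_0=\rho e^{\kappa\cdot X},\qquad K_1=x-\nu+X_2+X_3,\qquad K_2=y-X_1-\alpha X_2,$$
$$K_3=ze^{\nu X_4-X_1}\quad(\text{if }\beta=0),\qquad K_4=h-\nu X_2-\beta X_4\quad(\text{if }\alpha=0).$$
The combinations
$$I_0=K_0,\qquad I_a=K_0K_a\ \ (a=1,2,3),\qquad I_4=K_0\bigl(K_4-\tfrac12K_1^2-\tfrac12K_2^2\bigr)$$
are linear in $v$, so they are Killing vectors. From now on $I_3$ is included only if $\beta=0$, and $I_4$ only if $\alpha=0$.

Let $\mathcal F$ be the field generated by $X,\Psi,p,v$ and all exponentials $e^{\lambda\cdot X}$, $\lambda\in\mathbb C^4$.

**Theorem 2.** *Let $(\alpha,\beta,\nu)\ne0$.*

*(a) Every first integral of (4) in $\mathcal F$ is a rational function of $H$, the $p_i$ and the $I_a$.*

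*(b) On any connected open set, the Killing tensors of (3) form the free polynomial algebra on these generators. The space of Killing vectors has dimension 7, 8 or 9, according as none, one or both of $\alpha,\beta$ vanish.*

*(c) At most six independent integrals in $\mathcal F$ are in involution.*

*For $\alpha=\beta=\nu=0$, the eight integrals $H,\ p_4,\ p_2-p_3,\ I_0,\dots,I_4$ are independent and in involution.*

We need a lemma. Apart from its last assertion, it is essentially contained in the work of Llibre and Zhang cited above. We prove it because we use it over arbitrary fields of constants containing $\mathbb C$.

**Lemma.** *(i) If $f$ is a polynomial and $Rf$ is a polynomial in $h,y$, then $f$ is a polynomial in $h$.*

*(ii) A nonzero polynomial $f$ dividing $Rf$ has the form $z^n\phi(h)$. Here $n=0$ unless $\beta=0$, and $\phi$ is constant unless $\alpha=\beta=\nu=0$.*

*(iii) If $(\alpha,\beta,\nu)\neq0$, then (i) also holds for rational $f$, and $Rf+\frac15\delta f=1$ has no rational solution.*

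*Proof.* Write $x$ for $x-\nu$, and give $x,y,z$ the weights $1,1,2$. Then
$$R=R_1+R_0+\nu\partial_y+\beta\partial_z,\qquad R_1=z(x\partial_z-\partial_x),\qquad R_0=-y\partial_x+(x+\alpha y)\partial_y,$$
where $R_i$ raises weight by $i$. In the coordinates $(x,y,h)$ we have $R_1=-z\partial_x$.

Suppose that $R_1a+R_0g=r$, with $a$ rational and $g,r$ polynomials in $h,y$. Then $(R_0g-r)\,dx/z$ has zero residue at both roots $x=\pm\sqrt{2h-y^2}$ of $z$. But $R_0g=\alpha y^2g_h+(x+\alpha y)g_y$ is affine in $x$. Therefore
$$g_y=0,\qquad r=\alpha y^2g_h. \tag{10}$$

(i) Let $f$ have top weight $d$. Apply (10), with $g=0$, to the part of $Rf$ of weight $d+1$. It shows that $R_1$ kills the top part of $f$, which is thus a polynomial $g(h,y)$. The part of weight $d$ then gives $g_y=0$. Subtract $g(h)$ and use (9) and induction.

(ii) We may take $f$ irreducible and not a multiple of $z$. Its cofactor $Rf/f$ has weight at most $1$. Write the top part of $f$ as $z^ng$ with $z\nmid g$. Since $z$ divides $R_1g$, the cofactor is $nx+\lambda$ with $\lambda$ constant, and $R_1g=0$.

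Now $R(f/z^n)=(\lambda-n\beta/z)f/z^n$, so (10) applies with $r=\lambda g$. It gives $g=ch^m$ and $\lambda=0$. If $n=0$, we finish by (i) and (9).

If $n\ge1$, write $f=\sum f_i(x,y)z^i$, where $f_0\neq0$. Then
$$(i+1)\beta f_{i+1}=(n-i)xf_i-(R_0+\nu\partial_y)f_i+\partial_xf_{i-1}.$$
It follows that $\beta\ne0$ and, by induction for $i<n$, that the leading form of $f_{i+1}$ is a nonzero multiple of $x$ times that of $f_i$. But the leading form of $f_n$ is $c\,2^{-m}(x^2+y^2)^m$, which is not divisible by $x$.

(iii) In both equations the denominator $b$ of $f$ divides $Rb$, so it is a power of $z$. For the first equation, a pole $f=g/z^n$ requires $\beta=0$ and $(R_0+\nu\partial_y)g_0=nxg_0$, where $g_0=g|_{z=0}\neq0$. This is impossible by degree.

For the second equation, write the top part of $f$ as $z^mg$, with $m\in\mathbb Z$ and $z\nmid g$. The top part of the left side is $z^m\bigl(R_1g+(m+\frac15)xg\bigr)$. Modulo $z$, the bracket is a nonzero multiple of $x$. So this top part is neither $0$ nor $1$. ∎

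### Proof of Theorem 2

**(a)** Put $\Sigma=\Psi\cdot v$. By (4), $D\Sigma=H/\rho$. Choose a finitely generated group of exponentials containing $e^{\kappa\cdot X}$ and those that occur in the given integral. Let $L$ be generated by this group and by $X,v,p,H,\Sigma$. Then $(L,D)$ is a tower.

*The integral lies in $L$.* The two relations $\Psi\cdot v=\Sigma$ and $\Psi\cdot F=p\cdot v-H$ determine $\Psi$ over $L$ up to a covector annihilating $v$ and $F$. By (2), such a covector is the pull-back of a covector $\psi$ on $\mathbb C^3$ with $\psi\cdot R=0$. Its two coordinates are algebraically independent over $L$, and (4) becomes
$$D\psi=-R'^{\,T}\psi+b,$$
with $b$ defined over $L$.

Write the integral as a quotient of coprime polynomials in these two coordinates. Each of them satisfies $DW=\lambda W$ with $\lambda\in L$. If $W$ has positive degree, its leading form satisfies the same equation with $b=0$. Each linear factor of that form over $\overline L$ then divides its own derivative, so its kernel gives a solution of (8). This is impossible, and the integral lies in $L$.

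*The constants of $L$.* We use two standard facts, due to Ostrowski and Kolchin. Let $\tau_1,\dots,\tau_n$ be algebraically independent over a differential field $E$.

- If all $D\tau_i\in E$, new constants appear in $E(\tau)$ only when a nontrivial constant linear combination of the $D\tau_i$ lies in $DE$.
- If all $D\tau_i/\tau_i\in E$, the constants of $E(\tau)$ are generated by those of the form $a\prod\tau_i^{m_i}$, with $a\in E$ and $m_i\in\mathbb Z$.

Let $\mathcal C$ be generated by $H,p,K_0,K_1,K_2$, together with $K_4$ if $\alpha=0$. By the Lemma and (9), the constants of $\mathcal C(x,y,z)$ are $\mathcal C$. We reach $L$ in three steps.

First adjoin $X_2$ and $X_4$, whose derivatives are $y$ and $1$. If $\alpha=0$, only one of them is needed: $X_4$ when $\nu\ne0$, and $X_2$ when $\nu=0$. By the Lemma and (9), a nonzero $c_0+c_1y$ is a derivative only if $\alpha=0$ and it is proportional to $\nu y+\beta$. So the resulting field $E$ has no new constants.

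Next adjoin the exponentials. Suppose $ae^{\lambda\cdot X}$ is constant, with $0\neq a\in E$. Then $Da/a=-\lambda\cdot(x,y,z,1)$. The same equation holds for the quotient of the leading coefficients of the numerator and denominator of $a$ in the adjoined $X_i$. By (ii), that quotient is $cz^n$ with $n\beta=0$. So the only new generator is $K_3$, when $\beta=0$.

Finally adjoin $\Sigma$. A new constant would make $1/\rho=e^{\kappa\cdot X}/K_0$ a derivative in the preceding field. Expand in iterated Laurent series in the exponentials and take the coefficient of $e^{\kappa\cdot X}$. This gives $a\in E$ with $Da+\frac15\delta a=1$.

For each adjoined $X_i$, the element $e^{\kappa\cdot X}\partial a/\partial X_i$ is then constant. It vanishes by the previous step, since $\kappa$ is not an integer multiple of $(1,0,0,-\nu)$. Thus $a\in\mathcal C(x,y,z)$, contrary to (iii). This proves (a).

**(b)** Killing tensors of a fixed rank are the parallel sections of a connection on a bundle of finite rank, by the classical prolongation of the Killing equation. They therefore form a finite-dimensional space. Since (3) is analytic on a simply connected space, they extend analytically to all of it.

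The commuting operators $\partial/\partial X_i$ act on this finite-dimensional space, so its elements are exponential polynomials in $X$. Equations (4) are linear in $(\Psi,p)$, so each homogeneous Taylor component in $(\Psi,p)$ is again a Killing tensor. Only finitely many components can be nonzero. Hence all Killing tensors lie in $\mathcal F$ and, by (a), are rational in the generators.

We claim that on $\mathbb C^{16}$ the map $(H,p,I)$ takes every value with $(I_0,I_1)\neq(0,0)$. If there are at most four forms $I_a$, they are linearly independent in $v$ at every $X$. If there are five, solve for $v$ from $I_0,\dots,I_3$. Then adjust $I_4$ by varying $X_2$ at fixed $X_2+X_3$ when $I_0\ne0$, and by varying $X_3$ when $I_0=0$.

We can also arrange $F(v)\ne0$. For $I_0\ne0$, choose $X_2+X_3$ so that $\delta\ne0$. For $I_0=0$, we have $F^1=-\xi^2/5\neq0$. Then $\Psi$ can be chosen to give any value of $H$, which proves the claim.

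Thus the generators are independent, and their image omits at most a set of codimension two. A rational function of them that is entire on $\mathbb C^{16}$ must therefore be a polynomial.

**(c)** The only nonzero brackets among the $m$ generators are $\{I_a,p_i\}=\partial I_a/\partial X_i$. If this matrix has rank $r$, at most $m-r$ independent functions of the generators commute.

The $X$-gradients of $K_0,K_1,K_2$ are independent when $\alpha\ne0$, and those of $K_1,K_2,K_4$ are independent when $\alpha=0$. So $r\ge3$. We have $m\le9$ except when $\alpha=\beta=0$. In that case $m=10$, and $K_0,K_1,K_2,K_4$ give $r=4$. Hence $m-r\le6$.

When all parameters vanish, the $I_a$ are five independent functions of $v$, $X_1$ and $X_2+X_3$. They commute with one another and with $H,p_4,p_2-p_3$. These last three commute and are independent in $(\Psi,p)$. ∎

## 5. Laplace operator

The determinant of (3) is constant and $\operatorname{div}F=0$. Hence the Laplace operator is
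$$\Delta=2\,\partial_X\cdot\partial_\Psi-2\,\Psi\cdot F(\partial_\Psi).$$
As in [D], we consider functions of $\Psi$ alone. Polynomial solutions of degrees 2, 3 and 4 were given there under conditions on the parameters. In fact they exist in every degree for all parameters.

**Theorem 3.** *For $d\ge2$, the harmonic homogeneous polynomials of degree $d$ in $P,Q,U,V$ form a space of dimension*
$$\tfrac12(d+1)(d+2)+e_d .$$
*Here $e_d=0$ unless $\alpha=\beta=0$ and $d=5n+1$. In that case $e_d=1$ for $\nu\ne0$, and $e_d=2n+1$ for $\nu=0$.*

*Proof.* The pairing $\langle a,S\rangle=a(\partial_\Psi)S|_{\Psi=0}$ between forms in $v$ and forms in $\Psi$ of equal degree is nondegenerate. It satisfies
$$\langle a,\Delta S\rangle=-2\langle F\cdot\nabla a,\,S\rangle .$$
So the harmonic forms of degree $d$ are the annihilator of the image of $F$ acting on forms of degree $d-1$. Their dimension is $\binom{d+3}{3}-\binom{d+2}{3}+e_d$, where $e_d$ is the dimension of the kernel of that action.

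By (2), an element of the kernel is $\rho^{d-1}f(x,y,z)$, where $\deg f\le d-1$ and $Rf=\frac{d-1}{5}\delta f$. By the Lemma, a nonzero $f$ equals $z^n\phi(h)$ and has cofactor $n(x-\nu)$. This forces $d-1=5n$ and $\alpha=\beta=0$. For $\nu\ne0$, $\phi$ is constant. For $\nu=0$, it is any polynomial of degree at most $2n$. ∎

## 6. Eikonal equation

For a function $S(P,Q,U,V)$, the eikonal equation of (3) is
$$\Psi\cdot F(\nabla S)=0 . \tag{11}$$

**Theorem 4.** *Let $(\alpha,\beta,\nu)\neq0$. The algebraic solutions of (11) are exactly the following, where $\phi$ denotes an algebraic function.*

1. *For all parameters, $S=\phi(Q,U)$.*
2. *For all parameters, $S=\phi(P/Q,\ P^4U)$.*
3. *For $\alpha\ne0$ and $\nu=\alpha+\beta$,*
$$S=\phi(\alpha\beta P-\beta Q+\beta U+\alpha V).$$
4. *For $\alpha\ne0$ and $\nu=-(\alpha+\beta)$,*
$$S=\phi\bigl((Q-U)^2(\alpha V-\alpha\beta P+\beta Q-\beta U)^3\bigr).$$
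5. *For $\beta=0$, those $S=\phi(P/V,\ Q/V)$ which satisfy the linear equation $QS_P+(\alpha Q-P)S_Q=0$.*

*Proof.* If $S_V\equiv0$, equation (11) reduces to
$$S_P\,(PS_P+QS_Q-4US_U)=0,$$
which gives families 1 and 2. Assume now that $S_V\not\equiv0$.

Let $Y$ be the Zariski closure of the image of $v=\nabla S$. Since $d(\Psi\cdot v-S)=\Psi\cdot dv$, the Legendre transform $G=\Psi\cdot v-S$ is an algebraic function on $Y$. By a dimension count, the fibre of $\nabla S$ over a generic $v$ is open in the affine space
$$\{\Psi:\ \Psi|_{T_vY}=dG\}. \tag{12}$$
So (11) says that $F$ is tangent to $Y$ and annihilates $G$.

Let $Z$ be the closure of the image of $Y$ in $(x,y,z)$-space. It is irreducible and invariant under $R$. By the Lemma, $R$ has no nonconstant algebraic integral, and its only possible invariant algebraic surface is $z=0$, with $\beta=0$. Its equilibria are finite in number, by (9) and the relations $x=-\alpha y$, $z=-y$.

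Either $\rho$ is algebraic on $Z$, or $Y$ is the cone over $Z$. Suppose first that $Y$ is the cone and that $G$ does not depend on $\rho$. Then $\Psi\cdot v=0$, and $G=-S$ is a nonconstant integral of $R$ on $Z$. So $Z$ is the plane $z=0$ and $\beta=0$. Thus $S_U=0$ and $S$ is homogeneous of degree zero. Equation (11) then gives family 5.

In all other cases, $Z$ carries an algebraic function $w\neq0$ with
$$Rw=\delta w . \tag{13}$$
If $\rho$ is algebraic on $Z$, take $w=\rho^{-5}$ and use (2). Otherwise take a nonzero term $a\rho^r$, $r\neq0$, of the Puiseux expansion of $G$, and put $w=a^{5/r}$. The norm $\tilde w$ of $w$ is rational on $Z$ and satisfies $R\tilde w=n\delta\tilde w$ for some $n\geq1$. We go through the possible dimensions of $Z$.

*Dimension 3.* Part (ii) of the Lemma forces $\alpha=\beta=0$. Then $J=\rho^4\theta$ is an integral of $F$. If $Y=\mathbb C^4$, the Lemma over $\mathbb C(J)$ shows that $G$ is a function of $J$. If $\dim Y=3$, both $J$ and $G$ are constant on $Y$. Either way, (12) makes $\Psi$ proportional to $dJ$. Then $P=Q=0$ identically, which is absurd.

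*Dimension 2.* On $z=0$ the field $R$ is linear, so $R\tilde w/\tilde w$ has degree at most zero. It cannot equal $n\delta$.

*Dimension 1.* Work on a compact Riemann surface on which $x,y,z,w$ and the time form $dt$ are meromorphic. Suppose that $x$ has a pole of order $a\geq1$ at a point where $dt$ has order $e-1$. Since $\delta\,dt=dw/w$ has at most simple poles, $e\ge a$.

At this point $R$ lowers every nonzero order by exactly $e$. The equation $Ry-\alpha y=x$ therefore shows that $y$ has no pole. Hence $z=-y-Rx$ has a pole, and $Rz/z=x-\nu+\beta/z$ gives $a=e$. But then $dy=(x+\alpha y)\,dt$ has a simple pole, which is impossible.

So $x$ is constant, $z=-y$, and $y$ is nonconstant. Comparing the last two equations of (1) gives $x=-\beta$ and $\nu=-(\alpha+\beta)$. Thus $\nabla S$ lies in the plane spanned by $(-\beta,0,0,1)$ and $(0,1,-1,0)$. It follows that $S$ depends only on $b=V-\beta P$ and $c=Q-U$.

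After division by $S_b\neq0$, equation (11) becomes
$$3\alpha c\,S_c-(2\alpha b+5\beta c)\,S_b=0 .$$
For $\alpha=0$ we have $\beta\neq0$, and this contradicts $S_b\ne0$. For $\alpha\ne0$ its solutions are the functions of $c^2(\alpha b+\beta c)^3$. This is family 4.

*Dimension 0.* By (13), $Z$ is an equilibrium with $\delta=0$. This means $\nu=\alpha+\beta$, $x=\beta$, $\alpha y=-\beta$ and $z=-y$. Here $\alpha\neq0$, since otherwise all parameters vanish. So $\nabla S$ is proportional to $(\alpha\beta,-\beta,\beta,\alpha)$, which is a zero of $F$. This is family 3.

In each family, the reduced equation obtained above also implies (11). ∎

In particular, for nonzero $(\alpha,\beta,\nu)$, polynomial solutions involving $V$ exist exactly when
$$\alpha\ne0,\qquad \nu=\pm(\alpha+\beta).$$
The plus sign gives the linear solution, and replaces the condition $3\alpha^2-11\alpha\nu+8\nu^2=5\alpha\beta$ that [D] obtained from the misprinted connection. The minus sign gives a solution of degree five.
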